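\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{oproblem}{Open Problem}
\newcounter{ctrclaim}
\newcommand{\clm}[1]{\par\medskip\refstepcounter{ctrclaim}\noindent{\em Claim \thectrclaim. #1}\par\noindent}

\title{Clique-width and Well-Quasi-Ordering of Two Triangle-Free Graph Classes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Lozin and Paulusma proved that for $H\in\{P_2+P_4,P_1+P_5\}$ the class of $(\mbox{triangle},H)$-free graphs has bounded clique-width and is well-quasi-ordered by the labelled induced subgraph relation.
We give a short proof whose only external ingredient is Kruskal's Tree Theorem.
Both conclusions follow from one structural statement: every graph in these classes can be coloured with a bounded number of colours so that every set of at least two vertices has a cut across which adjacency is determined by the colours.
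\end{abstract}

\section{Introduction}\label{s-intro}

Well-quasi-orderability and boundedness of clique-width are two ways in which a hereditary graph class can be well structured.
Daligault, Rao and Thomass\'e~\cite{DRT10} asked whether the first property, taken with respect to induced subgraphs, implies the second.
Lozin, Razgon and Zamaraev~\cite{LRZ18} showed that it does not, but conjectured that it does for classes defined by finitely many forbidden induced subgraphs.
The following theorem settled one of the last two cases of their conjecture with two forbidden induced subgraphs.

\begin{theorem}[\cite{DLP20}]\label{t-main}
Let $H$ be $P_2+P_4$ or $P_1+P_5$. Then the $(K_3,H)$-free graphs have bounded clique-width and are well-quasi-ordered by the labelled induced subgraph relation.
\end{theorem}

The clique-width bound for $H=P_1+P_5$ had been obtained earlier by Dabrowski, Dross and Paulusma~\cite{DDP17}.
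The proof in~\cite{DLP20}, which is the only one we know, has three stages.
It first shows that certain $3$-partite graphs, called \emph{curious}, can be cut into bipartite slices.
It then reduces prime graphs with an induced $C_5$ to curious graphs and $3$-uniform graphs by vertex deletions and bipartite complementations; in the arXiv version this takes 11 claims for $P_1+P_5$ and 33 claims for $P_2+P_4$.
Finally, it invokes earlier theorems on bipartite graphs~\cite{AL15,DP16,KL11} and on $C_5$-free graphs~\cite{DDP17}.
Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} recently proved that labelled well-quasi-orderability implies bounded clique-width for every hereditary class.
This derives one half of Theorem~\ref{t-main} from the other, but does not establish well-quasi-orderability, and we do not use it.

\medskip\noindent
{\bf Our Results.}
We give a short proof of Theorem~\ref{t-main} that includes the bipartite and $C_5$-free cases.
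We show that the graphs in question are \emph{$k$-decomposable} for a fixed $k$ (Theorem~\ref{t-dec}), a property that gives both conclusions at once.
No reduction to prime graphs is needed and no vertex is deleted.
The savings come from three observations.
\begin{itemize}
\item Given a partition into boundedly many classes, only those pairs of vertices matter in which \emph{each} vertex distinguishes the class of the other. Around a $C_5$, it therefore suffices to show that such pairs stay inside five curious graphs and one exceptional set.
\item A curious graph encodes a $3$-partite tournament without directed triangles. Its bipartite slices are simply the strong components.
\item The exceptional set and the $(P_1+P_5)$-free bipartite graphs are both described by laminar families of sets.
\end{itemize}

We keep several ideas from~\cite{DDP17,DLP20}: curious graphs, the partition of the vertices by their neighbours on a $C_5$, and the triples of Lemma~\ref{l-triple}.
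Our three-way division of the sets $W_i$ is a variant of one in~\cite{DLP20}, and most of the individual copies of $H$ that we exhibit also occur there.
The sources of the other tools are given where they are introduced.

\medskip\noindent
{\bf Dichotomies.}
As shown in~\cite{DLP20}, Theorem~\ref{t-main} completes the classification of the graphs $H$ for which $(K_3,H)$-free graphs are well-quasi-ordered by the induced subgraph relation: they are the edgeless graphs and the induced subgraphs of $P_1+P_5$, $P_2+P_4$ and $P_6$.
The case of $P_6$ is due to Atminas and Lozin~\cite{AL15}.
We discuss the corresponding question for clique-width in Section~\ref{s-con}.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple.
We write $P_r$, $C_r$ and $K_r$ for the path, cycle and complete graph on $r$ vertices, $G_1+G_2$ for a disjoint union, $G[S]$ for the subgraph induced by $S$, and $N(x)$ for the set of neighbours of $x$.
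A graph is \emph{$(H_1,\ldots,H_p)$-free} if none of $H_1,\ldots,H_p$ is an induced subgraph of it.
A vertex $x\notin S$ is \emph{complete} to $S$ if $S\subseteq N(x)$, is \emph{anti-complete} to $S$ if $S\cap N(x)=\emptyset$, and \emph{distinguishes} $S$ otherwise.
A set is complete or anti-complete to $S$ if all its vertices are.
An expression such as $ab+cdef$ denotes an \emph{induced} subgraph whose components are the paths $ab$ and $cdef$, with their vertices in this order.

\subsection{Clique-width}

The \emph{clique-width} of $G$ is the least number of labels with which $G$ can be built by creating labelled vertices, taking disjoint unions, adding all edges between the vertices with two given distinct labels, and changing all occurrences of one label into another.

\subsection{Well-quasi-orderability}

A quasi-order $(\Lambda,\leq)$ is a \emph{well-quasi-order} if every infinite sequence $\lambda_1,\lambda_2,\ldots$ in $\Lambda$ has terms $\lambda_i\leq\lambda_j$ with $i<j$.
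A graph class is \emph{well-quasi-ordered by the labelled induced subgraph relation} if the following holds for every well-quasi-order $\Lambda$: in every infinite sequence $G_1,G_2,\ldots$ of its members with vertices labelled from $\Lambda$, some $G_i$ embeds as an induced subgraph in a later $G_j$ so that no label decreases.

\begin{theorem}[Kruskal's Tree Theorem~\cite{Kr60}]\label{t-kruskal}
Let $T_1,T_2,\ldots$ be finite rooted ordered trees whose nodes are labelled from a well-quasi-order.
Then for some $i<j$ there is an injection from the nodes of $T_i$ to those of $T_j$ that preserves least common ancestors and the left-to-right order, and decreases no label.
\end{theorem}

\subsection{$k$-decomposable Graphs}

A \emph{$k$-colouring} of $G$ is any map $c$ from $V(G)$ to a set of at most $k$ colours; it need not be proper.
A \emph{homogeneous cut} of a set $S\subseteq V(G)$ is a partition of $S$ into non-empty sets $A$ and $B$ such that the adjacency of $a\in A$ and $b\in B$ depends only on the ordered pair $(c(a),c(b))$.
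We say that $G$ is \emph{$k$-decomposable} if it has a $k$-colouring under which every set of at least two vertices has a homogeneous cut.
This property passes to induced subgraphs.

These are the graphs that can be built by Wanke's NLC operations~\cite{Wa94} with $k$ labels and no relabelling.
The next lemma is known (see~\cite{DRT10}, and~\cite{Da90} for cographs), and we include the usual proof.

\begin{lemma}\label{l-both}
For every $k$, the $k$-decomposable graphs have clique-width at most $2k$ and are well-quasi-ordered by the labelled induced subgraph relation.
\end{lemma}

\begin{proof}
Let the colours be $1,\ldots,k$.
We build $G[S]$ by induction on $|S|$ so that each vertex ends with its colour as its label.
Given a homogeneous cut $(A,B)$ of $S$, build $G[A]$ and $G[B]$, add $k$ to the labels in $B$, take the disjoint union, add the edges between $A$ and $B$ one pair of labels at a time, and restore the labels in $B$.

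Now let the vertices carry labels from a well-quasi-order $\Lambda$.
Cutting repeatedly gives an ordered binary tree whose leaves are the vertices.
Mark each leaf with the colour and the label of its vertex.
Mark each internal node with the set of ordered pairs of colours that are adjacent across its cut.
Two leaf marks are compared in $\Lambda$ if their colours agree, and all other distinct marks are incomparable.
This is a well-quasi-order.
The adjacency of two leaves is determined by their colours, their left-to-right order and the mark of their least common ancestor.
An injection as in Theorem~\ref{t-kruskal} maps leaves to leaves, and so gives a labelled induced subgraph embedding.\qed
\end{proof}

\section{Partitioning Coloured Graphs}\label{s-tools}

We first give three ways of showing that a graph is decomposable, and then deal with curious graphs.

\subsection{The Decomposition}

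\begin{lemma}\label{l-product}
Suppose that $G$ has a $k$-colouring under which every set $S$ of at least two vertices has a homogeneous cut or induces an $m$-decomposable graph.
Then $G$ is $km$-decomposable.
\end{lemma}

\begin{proof}
Let $c$ be the given colouring.
By induction on $|V(G)|$, we find $d\colon V(G)\to\{1,\ldots,m\}$ such that the colouring $v\mapsto(c(v),d(v))$ is as required.
Note that refining a colouring keeps homogeneous cuts homogeneous.
If $G$ is $m$-decomposable, let $d$ be a colouring that shows this.
Otherwise $V(G)$ has a homogeneous cut $(A,B)$, and we define $d$ on $A$ and on $B$ by induction.
A set $S$ that meets both $A$ and $B$ has the homogeneous cut $(S\cap A,S\cap B)$.\qed
\end{proof}

Taking $k=1$ shows that a graph is $m$-decomposable if all its components are.

A family of sets is \emph{laminar} if any two of its members are disjoint or one contains the other.

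\begin{lemma}\label{l-laminar}
Let $G$ be a coloured graph and let $(L(v))_{v\in V(G)}$ be a laminar family of finite sets.
Suppose that the adjacency of distinct vertices $u,v$ depends only on their colours and on whether $L(u)$ meets $L(v)$.
Then every set $S$ of at least two vertices has a homogeneous cut.
\end{lemma}

\begin{proof}
Choose $s\in S$ with $|L(s)|$ maximum, and let $B$ be the set of those $v\in S\setminus\{s\}$ for which $L(v)$ is disjoint from $L(s)$.
If $B$ is empty, then $(\{s\},S\setminus\{s\})$ is a homogeneous cut.
Otherwise $(S\setminus B,B)$ is one, because $L(v)\subseteq L(s)$ for all $v\in S\setminus B$.\qed
\end{proof}

Let $V(G)$ be partitioned into independent sets, which we call \emph{classes}.
Two vertices in different classes are \emph{linked} if each distinguishes the class of the other, and we then call the pair a \emph{link}.
Linked vertices may or may not be adjacent.
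The \emph{pieces} of the partition are the vertex sets of the components of the graph on $V(G)$ whose edges are the links.

\begin{lemma}\label{l-links}
If there are at most $k$ classes and every piece induces an $m$-decomposable subgraph of $G$, then $G$ is $k2^km$-decomposable.
\end{lemma}

\begin{proof}
Colour each vertex by its class together with the set of other classes to which it is complete.
Two vertices that are not linked are adjacent if and only if one of them is complete to the class of the other, and their colours determine this.
So if a set $S$ meets a piece $K$ without being contained in it, then $(S\cap K,S\setminus K)$ is a homogeneous cut.
Now apply Lemma~\ref{l-product}.\qed
\end{proof}

\subsection{Curious Graphs}

Following~\cite{DLP20}, a graph is \emph{curious} if its vertices can be partitioned into three possibly empty independent sets $X_0,X_1,X_2$ so that no $K_3$ and no induced $3P_1$ has a vertex in each of them.
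The next lemma plays the role of Section~3 of~\cite{DLP20}.
The second paragraph of its proof establishes a special case of a theorem of Bondy~\cite{Bo76} on multipartite tournaments.

\begin{lemma}\label{l-curious}
If $G$ is curious and all its bipartite induced subgraphs are $m$-decomposable, then $G$ is $3m$-decomposable.
\end{lemma}

\begin{proof}
Use $X_0,X_1,X_2$ as the colour classes, with subscripts modulo $3$.
By Lemma~\ref{l-product}, it suffices to find a homogeneous cut of each set $S$ that meets all three.
Define a digraph on $S$ as follows: for $x\in X_i$ and $y\in X_{i+1}$, put $x\to y$ if $x$ and $y$ are adjacent, and $y\to x$ if they are not.
A directed triangle would be a $K_3$ or a $3P_1$ with a vertex in each $X_i$, so there is none.
If the digraph is not strongly connected, then $S$ has a partition $(A,B)$ into non-empty sets with no arc from $B$ to $A$, and this cut is homogeneous.

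Otherwise, take a shortest closed directed walk that meets all three colours.
It has consecutive vertices $x\to y\to z$ of three different colours, and $x\to z$ as there is no directed triangle.
Bypassing $y$ gives a shorter closed walk, so the remaining walk from $z$ to $x$ avoids the colour of $y$.
This walk starts at an out-neighbour of $y$ and ends at an in-neighbour of $y$.
Hence it has an arc $p\to q$ with $y\to p$ and $q\to y$, a contradiction.\qed
\end{proof}

\section{Applications of the Decomposition}\label{s-main}

Throughout this section $H\in\{P_2+P_4,P_1+P_5\}$.

\subsection{Graphs Without an Induced $C_5$}

The next two lemmas also follow from more general results of Fouquet, Giakoumakis and Vanherpe~\cite{FGV99} and of Dabrowski, Dross and Paulusma~\cite{DDP17}, respectively.
The cases that we need have short direct proofs.

\begin{lemma}\label{l-bip}
Every $H$-free bipartite graph is $3$-decomposable.
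\end{lemma}

\begin{proof}
Let $G$ be $H$-free with bipartition $(X,Y)$, where we may assume $X\neq\emptyset$.

First let $H=P_1+P_5$.
We use the standard way of turning a cross-free family into a laminar one.
Fix $x_0\in X$.
For $x\in X$ let $L(x)=\{x\}$, and for $y\in Y$ let $L(y)$ be whichever of $N(y)$ and $X\setminus N(y)$ avoids $x_0$.
If $L(y)$ and $L(y')$ are neither disjoint nor nested, then all four possible neighbourhoods in $\{y,y'\}$ occur among the vertices of $X$.
This gives a subgraph $x_1+x_2yx_3y'x_4$, a contradiction.
So Lemma~\ref{l-laminar} applies, with colour classes $X$, $Y\cap N(x_0)$ and $Y\setminus N(x_0)$.

Now let $H=P_2+P_4$, and use $X$ and $Y$ as the colour classes.
As induced subgraphs of $G$ are also $H$-free, it suffices to find a homogeneous cut of $V(G)$ when $|V(G)|\geq2$.
We work in the graph $F$ obtained by exchanging the edges and non-edges between $X$ and $Y$.
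It has the same homogeneous cuts as $G$, and it is $P_6$-free, since this exchange turns $P_6$ into $P_2+P_4$.
If $F$ is $2P_2$-free, then the sets $N(x)$ for $x\in X$ are nested, and Lemma~\ref{l-laminar} applies with $L(x)=N(x)$ for $x\in X$ and $L(y)=\{y\}$ for $y\in Y$.
Otherwise, choose a maximal set $Z$ such that $F[Z]$ is disconnected and has no isolated vertex.
We may assume that $Z\neq V(F)$, as a disconnected graph has a homogeneous cut.

Let $v\in X\setminus Z$ have a neighbour in $Z$.
By maximality, $v$ has a neighbour in every component of $F[Z]$.
If $v$ is not complete to $Y\cap Z$, then some component contains a path $y_1x_1y_2$ with $v$ adjacent to $y_2$ but not to $y_1$, and another contains an edge $y_3x_2$ with $v$ adjacent to $y_3$.
This gives the induced path $y_1x_1y_2vy_3x_2$.
So $v$ is complete to $Y\cap Z$, and the same holds with $X$ and $Y$ exchanged.
In particular, $(Z,V(F)\setminus Z)$ is a homogeneous cut if every vertex outside $Z$ has a neighbour in $Z$.

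By symmetry, we may now assume that the set $Y_0$ of vertices of $Y\setminus Z$ with no neighbour in $Z$ is non-empty.
Let $X_0$ be the set of vertices with a neighbour in $Y_0$, and let $x\in X_0$ be adjacent to $y_0\in Y_0$.
Since $x$ and $y_0$ cannot be added to $Z$, the vertex $x$ has a neighbour in $Z$, so it is complete to $Y\cap Z$.
It is also adjacent to every $y\in Y\setminus(Z\cup Y_0)$.
Otherwise, an edge $y_1x_1$ and a vertex $x_2\in X$ from different components of $F[Z]$ give the induced path $y_0xy_1x_1yx_2$.
Thus $X_0$ is complete to $Y\setminus Y_0$, while $Y_0$ is anti-complete to $X\setminus X_0$.
Hence $X_0\cup Y_0$ and its complement form a homogeneous cut.\qed
\end{proof}

\begin{lemma}\label{l-c7}
Every connected non-bipartite $(K_3,C_5,H)$-free graph is $7$-decomposable.
\end{lemma}

\begin{proof}
A shortest odd cycle is induced, and $H$ is an induced subgraph of $P_7$, so the shortest odd cycles have length $7$.
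Let $C=v_0\cdots v_6$ be any of them.
Two neighbours of a vertex $x$ on $C$ are at distance $2$ on $C$, as there is no shorter odd cycle, so $x$ has at most two.
If $v_0$ were the only one, we would have both $x+v_1v_2v_3v_4v_5$ and $v_2v_3+xv_0v_6v_5$.
So every vertex has zero or two neighbours on every $7$-cycle.

Let $V_i$ be the set of vertices adjacent to $v_{i-1}$ and $v_{i+1}$, with subscripts modulo $7$.
Replacing $v_i$ by any $x\in V_i$ gives a $7$-cycle, so $N(x)=N(v_i)$ by parity.
By connectivity, the sets $V_i$ partition the vertex set.
A vertex of $V_i$ is adjacent to a vertex of $V_j$ exactly when $j=i\pm1$, so with these colour classes every cut is homogeneous.\qed
\end{proof}

\subsection{Graphs With an Induced $C_5$}

Let $G$ be a connected $(K_3,H)$-free graph with an induced cycle $C=v_0v_1v_2v_3v_4$.
Subscripts are taken modulo $5$.
We state facts for particular subscripts and use them for all rotations and reflections of $C$.
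As $G$ is $K_3$-free, the vertices outside $C$ fall into the following sets:
\begin{itemize}
\item $U$, the vertices with no neighbour on $C$;
\item $W_i$, the vertices whose only neighbour on $C$ is $v_i$;
\item $V_i$, the vertices whose neighbours on $C$ are $v_{i-1}$ and $v_{i+1}$.
\end{itemize}
The set $V_{i-1}\cup W_i\cup V_{i+1}\subseteq N(v_i)$ is independent, and we use this without further mention.
In particular, outside $C\cup U$,
\begin{itemize}
\item the neighbours of a vertex of $V_0$ lie in $V_1\cup V_4\cup W_0\cup W_2\cup W_3$;
\item the neighbours of a vertex of $W_0$ lie in $V_0\cup V_2\cup V_3\cup W_1\cup W_2\cup W_3\cup W_4$.
\end{itemize}
In the partitions below, each vertex of $C$ is a class by itself, and so is in no link.

\begin{lemma}\label{l-triple}
No induced $3P_1$ has a vertex in each of $W_0$, $V_2$ and $V_3$.
\end{lemma}

\begin{proof}
Pairwise non-adjacent vertices $w\in W_0$, $x\in V_2$ and $y\in V_3$ would give both $y+wv_0v_1xv_3$ and $wv_0+xv_3v_2y$.\qed
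\end{proof}

\begin{lemma}\label{l-p1p5}
If $H=P_1+P_5$, then $V(G)$ has a partition into at most $16$ classes such that every piece induces a curious graph.
\end{lemma}

\begin{proof}
\setcounter{ctrclaim}{0}
The classes are the five vertices of $C$ and the sets $U$, $V_i$ and $W_i$.

\clm{No vertex outside $U$ distinguishes $U$, and $U$ is independent.}\label{a-U}
By symmetry, suppose that $x\in V_0\cup W_1$ is adjacent to $u\in U$ but not to $u'\in U$.
We obtain $v_3+u'uxv_1v_0$ if $u$ and $u'$ are adjacent, and $u'+uxv_1v_2v_3$ if they are not.
This proves the first statement.
As $G$ is connected, some vertex is therefore complete to $U$, so $U$ is independent.

\clm{$W_0$ is complete to $W_1$, and no vertex of $V_0\cup W_2$ distinguishes $W_0$.}\label{a-W}
Non-adjacent vertices $w\in W_0$ and $x\in W_1$ give $w+xv_1v_2v_3v_4$.
If $x$ is adjacent to $w\in W_0$ but not to $w'\in W_0$, we obtain $w'+wxv_1v_2v_3$ for $x\in V_0$, and $w'+wxv_2v_3v_4$ for $x\in W_2$.

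\clm{No vertex $x\in V_0$ has links to both $V_4\cup W_2$ and $V_1\cup W_3$.}\label{a-V}
Otherwise there is a vertex $y$ that is a non-neighbour of $x$ in $V_4$ or a neighbour of $x$ in $W_2$, and a vertex $z$ that is a non-neighbour of $x$ in $V_1$ or a neighbour of $x$ in $W_3$.
If $y\in V_4$, we obtain $y+v_4xv_1v_2z$ for $z\in V_1$, and $v_2+zxv_4v_0y$ for $z\in W_3$.
The case $y\in W_2$, $z\in V_1$ is a reflection of the latter.
If $y\in W_2$ and $z\in W_3$, then $x,y,z$ form a triangle by Claim~\ref{a-W}.

\medskip\noindent
Let $T_j=W_j\cup V_{j+2}\cup V_{j+3}$, which induces a curious graph by Lemma~\ref{l-triple}.
By Claims~\ref{a-U} and~\ref{a-W}, every link lies in exactly one set $T_j$.
A vertex of $W_j$ belongs only to $T_j$, and by Claim~\ref{a-V} all links at a vertex of $V_i$ lie in the same set $T_j$.
So every piece is a single vertex or is contained in some $T_j$.\qed
\end{proof}

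For $H=P_2+P_4$ we follow the same plan, after setting aside two kinds of exceptional vertices and dividing each $W_i$ into three.

\begin{lemma}\label{l-p2p4}
If $H=P_2+P_4$, then $V(G)$ has a partition into at most $36$ classes such that every piece induces a curious graph or a $6$-decomposable graph.
\end{lemma}

\begin{proof}
\setcounter{ctrclaim}{0}
The set $U\cup W_0$ is anti-complete to the path $v_1v_2v_3v_4$, so it is independent.
The following claim holds for every induced $C_5$ in $G$.

\clm{Let $M=U\cup V_2\cup W_1\cup W_3$.}\label{b-key}
\begin{enumerate}[(i)]
\item {\em No vertex of $M$ distinguishes $W_2$.}
\item {\em If $x\in V_0\cup W_0$ has a neighbour $y\in M$, then every $z\in W_2$ is adjacent to exactly one of $x$ and $y$. In particular, $x$ does not distinguish $W_2$.}
\item {\em If $W_2$ is not complete to $W_3$, then no vertex of $V_0$ distinguishes $W_2\cup W_3$.}
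\end{enumerate}
Note that $M$ is anti-complete to $\{v_0,v_2,v_4\}$.
If $y\in M$ is adjacent to $z\in W_2$ but not to $z'\in W_2$, we obtain $v_4v_0+yzv_2z'$. This proves~(i).
In~(ii), $z$ is not adjacent to both $x$ and $y$, as $G$ is $K_3$-free.
If it is adjacent to neither, we obtain $zv_2+yxv_4v_0$ or $zv_2+yxv_0v_4$.
The last sentence of~(ii) now follows from~(i).
In~(iii), the sets $W_2$ and $W_3$ are non-empty, and they are anti-complete to each other by~(i) and its reflection.
By~(ii) and its reflection, a vertex of $V_0$ with a neighbour in one of them is complete to the other, and hence to both.

\medskip\noindent
We now define the classes. Partition $V_0$ into
\begin{itemize}
\item $V_0^*$, the vertices with a neighbour in $U$;
\item $A_0$, the other vertices with a non-neighbour in each of $V_1$ and $V_4$;
\item $B_0$, the remaining vertices, each of which is complete to $V_1$ or to $V_4$.
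\end{itemize}
By Claim~\ref{b-key}(ii), a vertex of $W_0$ that distinguishes $W_2$ is anti-complete to $V_2\cup W_3$, and one that distinguishes $W_3$ is anti-complete to $V_3\cup W_2$.
So, breaking ties arbitrarily, we can partition $W_0$ into sets $W_0^-$, $W_0^+$ and $W_0^\circ$ such that
\begin{itemize}
\item each vertex of $W_0^-$ is anti-complete to $V_2$ and does not distinguish $W_3$;
\item each vertex of $W_0^+$ is anti-complete to $V_3$ and does not distinguish $W_2$;
\item each vertex of $W_0^\circ$ has neighbours in both $V_2$ and $V_3$, and distinguishes neither $W_2$ nor $W_3$.
\end{itemize}
The other sets $V_i$ and $W_i$ are partitioned by rotating these rules; reflections exchange the superscripts $+$ and $-$.
Together with $U$ and the five vertices of $C$, this gives $36$ classes.

\clm{No link leaves $Q=U\cup V_0^*\cup\cdots\cup V_4^*$, and $G[Q]$ is $6$-decomposable.}\label{b-U}
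Let $L(u)=\{u\}$ for $u\in U$, and $L(x)=N(x)\cap U$ for $x\in Q\setminus U$.
Consider $x\in V_0^*$ and $u\in L(x)$.
Every $z\in V_1$ is adjacent to exactly one of $x$ and $u$, as otherwise we have a triangle or $ux+v_0zv_2v_3$.
Hence $x$ is complete to $V_1\setminus V_1^*$, and likewise to $V_4\setminus V_4^*$.
By Claim~\ref{b-key}(i) and~(ii), $x$ distinguishes none of $W_0$, $W_2$ and $W_3$.
All neighbours of vertices of $U$ lie in $Q$, so no link leaves $Q$.

The same observation shows that, for $z\in V_1^*$, the sets $L(x)$ and $L(z)$ are disjoint if $x$ and $z$ are adjacent, and $\emptyset\neq L(x)\subseteq L(z)$ if they are not.
Next let $y\in V_0^*\cup V_2^*$, and suppose that there are $u_1\in L(x)\setminus L(y)$, $u_2\in L(x)\cap L(y)$ and $u_3\in L(y)\setminus L(x)$.
We obtain $v_2v_3+u_1xu_2y$ if $y\in V_0^*$, and $u_1x+u_3yv_3v_2$ if $y\in V_2^*$.
So the family is laminar.
Edges of $G[Q]$ join $U$ to $V_i^*$ precisely when the two sets meet, and $V_i^*$ to $V_{i+1}^*$ precisely when they do not, and there are no other edges.
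Hence Lemma~\ref{l-laminar} applies with colour classes $U,V_0^*,\ldots,V_4^*$.

\clm{No vertex of $A_0$ is in a link.}\label{b-A}
For $x\in A_0$, let $D(x)$ be the set of its non-neighbours in $V_1\cup W_2\cup V_4\cup W_3$.
No vertex of $A_0$ distinguishes $W_0$, by Claim~\ref{b-key}(i).
It therefore suffices to show that $D(x)$ does not depend on $x$, since then no vertex of $V_1\cup W_2\cup V_4\cup W_3$ distinguishes $A_0$.

For the cycle $xv_1v_2v_3v_4$, the roles of $W_2$ and $W_3$ are played by $D(x)\cap(V_1\cup W_2)$ and $D(x)\cap(V_4\cup W_3)$.
These sets contain vertices $z\in V_1$ and $y\in V_4$, respectively, which are non-adjacent.
By Claim~\ref{b-key}(iii) for this cycle, no vertex of $V_0$ distinguishes $D(x)$.
Consequently, for $x,x'\in A_0$ the sets $D(x)$ and $D(x')$ are equal or disjoint.
If they are disjoint, any $y'\in D(x')\cap V_4$ gives $xy'+yx'zv_2$, a contradiction.

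\medskip\noindent
It remains to consider the links among the sets $B_i$ and $W_i$. Let
\[
T_j=W_j^\circ\cup(B_{j+2}\cup W_{j+1}^+)\cup(B_{j+3}\cup W_{j-1}^-).
\]

\clm{Every piece that has at least two vertices and avoids $Q$ is contained in some $T_j$.}\label{b-T}
By Claim~\ref{b-key}(i), a vertex of $W_0$ can only be linked to $B_2\cup B_3\cup W_2\cup W_3$.
By the choice of the classes, links from $W_0^\circ$ go to $B_2\cup B_3$, links from $W_0^+$ go to $B_2\cup W_3^-$, and links from $W_0^-$ go to $B_3\cup W_2^+$.
These links lie in $T_0$, $T_4$ and $T_1$, respectively.
Links between $B_0$ and $B_1$ lie in $T_3$.
So every link outside $Q$ lies in some $T_j$, and in only one, since two of these sets share at most one class.

A vertex of $W_i$ belongs to only one set $T_j$.
A vertex $x\in B_0$ belongs to $T_2$, where its links go to $B_4\cup W_2^\circ\cup W_3^+$, and to $T_3$, where they go to $B_1\cup W_3^\circ\cup W_2^-$.
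We must show that it does not have links in both.

Suppose that $x$ has a non-neighbour in $V_1$.
Then $x$ is complete to $V_4$.
It is therefore anti-complete to $W_2^\circ$, each vertex of which has a neighbour in $V_4$.
Since $W_3^+$ is anti-complete to $V_1$, Lemma~\ref{l-triple} shows that $x$ is complete to $W_3^+$.
So $x$ has no link in $T_2$.
Symmetrically, if $x$ has a non-neighbour in $V_4$, then it has no link in $T_3$.
Finally, if $x$ is complete to $V_1\cup V_4$, then it is anti-complete to $W_2^\circ\cup W_3^\circ$, and by Claim~\ref{b-key}(ii) it does not distinguish both $W_2$ and $W_3$.

\clm{Every piece $S\subseteq T_2$ with at least two vertices induces a curious graph.}\label{b-cur}
We intersect $S$ with the independent sets $W_2^\circ$, $B_4\cup W_3^+$ and $B_0\cup W_1^-$.
Suppose that an induced $3P_1$ in $S$ meets all three.
By Lemma~\ref{l-triple} and symmetry, we may assume that it contains vertices $w\in W_2^\circ$ and $y\in W_3^+$.
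By Claim~\ref{b-key}(iii), neither $w$ nor $y$ is linked to $B_0$.
Each of them is in some link, so $w$ is linked to a vertex of $B_4$, and $y$ is linked to a vertex $x\in W_1^-$.
As a vertex of $V_4$ distinguishes $W_2$, Claim~\ref{b-key}(iii), with subscripts decreased by one, shows that $W_1$ is complete to $W_2$.
Now $x\in W_1$ has a neighbour in $W_2$ and distinguishes $W_3$.
This contradicts Claim~\ref{b-key}(ii), with subscripts increased by one.

\medskip\noindent
A piece that meets $Q$ induces a $6$-decomposable graph by Claim~\ref{b-U}.
Every other piece is a single vertex or induces a curious graph by Claims~\ref{b-T} and~\ref{b-cur}.\qed
\end{proof}

We can now prove the structural statement. We have made no attempt to optimise the constant.

\begin{theorem}\label{t-dec}
For $H\in\{P_2+P_4,P_1+P_5\}$, every $(K_3,H)$-free graph is $2^{45}$-decomposable.
\end{theorem}

\begin{proof}
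By the remark after Lemma~\ref{l-product}, we may assume that the graph is connected.
If it is $C_5$-free, apply Lemma~\ref{l-bip} or~\ref{l-c7}.
Otherwise take the partition from Lemma~\ref{l-p1p5} or~\ref{l-p2p4}.
By Lemmas~\ref{l-curious} and~\ref{l-bip}, every piece induces a $9$-decomposable graph.
The result follows from Lemma~\ref{l-links}, since $36\cdot2^{36}\cdot9<2^{45}$.\qed
\end{proof}

Theorem~\ref{t-main} follows immediately from Theorem~\ref{t-dec} and Lemma~\ref{l-both}.

\section{Remaining Triangle-Free Cases}\label{s-con}

Let $S_{h,i,j}$ be the tree consisting of three paths of lengths $h$, $i$ and $j$ with a common end.
Boundedness of clique-width for $(K_3,H)$-free graphs was left open in~\cite{DLP20} for $H=P_1+S_{1,1,3}$ and $H=S_{1,2,3}$, and we know of no solution.
Both classes contain all paths, which are not well-quasi-ordered by the labelled induced subgraph relation, so they are not $k$-decomposable for any fixed $k$.
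Excluding $P_7$ removes this obstacle.
The $(P_7,S_{1,2,3})$-free bipartite graphs are $2$-decomposable~\cite{FGV99}, and $P_1+P_5$, $P_2+P_4$ and $P_6$ are all induced subgraphs of both $P_7$ and $S_{1,2,3}$.
This suggests the following question.

\begin{oproblem}
Is there a constant $k$ such that every $(K_3,P_7,S_{1,2,3})$-free graph is $k$-decomposable?
\end{oproblem}

\end{document}
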